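\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\DeclareMathOperator{\weight}{w}
\DeclareMathOperator{\distance}{d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof of the Roos bound for skew cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof of the skew Roos bound of Alfarano, Lobillo and Neri is presented. It covers every cyclic field extension, and it treats the rank metric and the Hamming metric at once. The proof applies one elementary observation twice: if a nonzero vector has $m$ zeros in arithmetic progression, with step coprime to the length, then $m+1$ of its conjugates are linearly independent. Neither Moore determinants nor the rank of a parity-check matrix are needed. The same argument also yields the skew Hartmann--Tzeng bound.
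\end{abstract}

\maketitle

\section{Introduction}

A classical way to estimate the minimum distance of a cyclic code is to look for patterns among the roots of its generator polynomial. A run of consecutive roots gives the BCH bound \cite{BC,Hoc}. Hartmann and Tzeng \cite{HT} considered several equally spaced runs, and Roos \cite{Roos82,Roos83} relaxed the conditions on their spacing, allowing some of the runs to be missing. Later, van Lint and Wilson \cite{vLW} developed two general techniques for proving estimates of this kind, known as the AB method and shifting.

Skew cyclic codes \cite{BGU} are obtained when the commutative polynomial ring is replaced by one of the rings studied by Ore \cite{Ore}. For these codes, patterns of roots control not only the Hamming distance, but also the rank distance of Delsarte \cite{Del} and Gabidulin \cite{Gab}. A BCH bound was obtained in \cite{CLU}, and Hartmann--Tzeng bounds were studied in \cite{MP,GLNN}. The Roos bound, in both metrics and over any cyclic extension $E/K$ of degree $n$, is due to Alfarano, Lobillo and Neri \cite{ALN}.

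Their proof has three layers. It starts from the nonvanishing of Moore determinants, called the Circulant Lemma in \cite{ALN}, which is a special case of \cite[Corollary 4.13]{LL}. This is applied at both ends of an increasing chain of column spaces, in order to find the rank of a block matrix \cite[Lemma 12]{ALN}, and the Hamming bound follows. Finally, the rank bound is derived by repeating the argument for all the images of the code under $\GL_n(K)$. Mu\~noz \cite[Section 2]{Mun} shortened the last step by factoring a codeword of small rank, but his proof still rests on \cite[Lemma 12]{ALN}. Block matrices of the same kind are used in the extensions to the sum-rank metric \cite{ALNW} and to skew polycyclic codes \cite{OHA}. There is also an abstract Roos bound for products of rank-metric codes \cite[Section 6]{MPP}, whose hypotheses on the distances of auxiliary codes have to be verified separately.

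In this paper we prove the theorem of \cite{ALN} without any of the three layers. We work with the conjugates of a single codeword, which lie in a space whose dimension is at most its rank weight. The zeros of the codeword make $\delta-1$ conjugates independent. A combination of these has $\delta+r-1$ consecutive zeros, and these zeros in turn make $\delta+r$ conjugates independent. Apart from basic linear algebra, the only result we quote is Dedekind's lemma on the independence of automorphisms. Not even the skew BCH bound is assumed.

The ingredients have well-known origins. Our Lemma \ref{lem:shift} is the simplest instance of shifting \cite{vLW}, a technique brought to the rank metric by Mart\'inez-Pe\~nas \cite{MP}. The relation between the rank weight of a vector and the span of its conjugates is standard, see \cite{ALR}. Paying one dimension for each missing run is the count behind the classical Roos bound \cite{Roos83,vLW,DP}, and it is dual to the count made in \cite{ALN}. Our contribution is the observation that shifting, applied once to the codeword and once to a combination of its conjugates, supplies all the linear independence that this count requires.

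The paper is organized in the following way. Section \ref{sec:codes} introduces the codes and the two metrics. In Section \ref{sec:defsets} we pass from the defining set of a code to the zeros of a vector. Section \ref{sec:roos} contains the proof of the bound, followed by an example and by a variant which includes the Hartmann--Tzeng bound. Some final comments are collected in Section \ref{sec:conclusion}.

\section{Skew cyclic codes and the rank metric}\label{sec:codes}

We work in the setting of \cite{ALN}. Let $E/K$ be a cyclic Galois extension of degree $n$, and let $\theta$ be a generator of $\Gal(E/K)$. Let $F$ be an intermediate field and $\sigma=\theta_{|F}$. Consider the skew polynomial rings
\[
R=F[x;\sigma]\subseteq S=E[x;\theta],\qquad xa=\theta(a)x .
\]
The polynomial $x^n-1$ is central in both, and we denote the quotients by $\mathcal R\subseteq\mathcal S$. The class of $\sum_{h=0}^{n-1}v_hx^h$ is identified with $v=(v_0,\dots,v_{n-1})\in E^n$. A right divisor $g\in R$ of $x^n-1$, fixed from now on, generates the \emph{skew cyclic codes}
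\[
\C=\mathcal Rg\subseteq F^n,\qquad \Chat=\mathcal Sg\subseteq E^n,
\]
and clearly $\C\subseteq\Chat$.

The \emph{rank weight} of $v\in E^n$ is $\weight_R(v)=\dim_K\langle v_0,\dots,v_{n-1}\rangle_K$. It is at most the \emph{Hamming weight} of $v$, that is, the number of nonzero entries. We write $\distance_R$ and $\distance_H$ for the least rank weight and the least Hamming weight of a nonzero word of a code, both being $\infty$ for the zero code.

We let $\theta$ act on $E^n$ entrywise, and we call the vectors $\theta^m(v)$, for $m\in\Zset$, the \emph{conjugates} of $v$. If $\weight_R(c)=w$, then expanding the entries of $c$ in a $K$-basis $e_1,\dots,e_w$ of their span gives
\begin{equation}\label{eq:support}
c=e_1u_1+\dots+e_wu_w,\qquad u_1,\dots,u_w\in K^n .
\end{equation}
Each $u_l$ is fixed by $\theta$. Hence $W=\langle u_1,\dots,u_w\rangle_E$ is a space of dimension at most $w$ which contains $c$ and is closed under taking conjugates.

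\section{Defining sets}\label{sec:defsets}

Fix $\alpha\in E$ such that $\alpha,\theta(\alpha),\dots,\theta^{n-1}(\alpha)$ is a $K$-basis of $E$, and put $\beta=\theta(\alpha)\alpha^{-1}$.

\begin{definition}
The \emph{$\beta$-defining set} of $g$ is
\[
T_\beta(g)=\{t\in\Zset \mid x-\theta^t(\beta)\text{ is a right divisor of } g \text{ in } S\}.
\]
The set of \emph{zeros} of a vector $v\in E^n$ is
\[
Z(v)=\Big\{t\in\Zset \;\Big|\; \sum_{h=0}^{n-1}v_h\,\theta^{h+t}(\alpha)=0\Big\}.
\]
\end{definition}

Both sets are unions of residue classes modulo $n$. Note that, for a given $t$, the condition $t\in Z(v)$ is one homogeneous $E$-linear equation in $v$.

\begin{proposition}\label{prop:zeros}
Let $v\in E^n$.
\begin{enumerate}
\item[(a)] $Z(\theta^m(v))=Z(v)+m$ for every $m\in\Zset$.
\item[(b)] If $v\neq0$, then $Z(v)\neq\Zset$.
\item[(c)] If $v\in\Chat$, then $T_\beta(g)\subseteq Z(v)$.
\end{enumerate}
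\end{proposition}

\begin{proof}
For (a), apply $\theta^m$ to the equation defining $Z(v)$.

If $Z(v)=\Zset$, then the $K$-linear map $\sum_hv_h\theta^h$ vanishes on the basis $\{\theta^t(\alpha)\}_t$, so it is zero. By Dedekind's lemma \cite[Chapter VI, Theorem 4.1]{Lang}, distinct automorphisms of $E$ are linearly independent over $E$. Thus $v=0$, which proves (b).

For (c), view $E$ as a left $\mathcal S$-module, with $x$ acting as $\theta$. Then $t\in Z(v)$ says that $v$ annihilates $\theta^t(\alpha)$. Since $\theta^t(\beta)\theta^t(\alpha)=\theta^{t+1}(\alpha)$, this element is annihilated by $x-\theta^t(\beta)$, and hence by all its left multiples. When $t\in T_\beta(g)$, these include every word of $\Chat$.
\end{proof}

\section{Skew Roos bound for the rank and Hamming metrics}\label{sec:roos}

We first show that zeros in arithmetic progression produce independent conjugates.

\begin{lemma}\label{lem:shift}
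Let $v\in E^n$ be nonzero, and let $a,s,m$ be integers with $(s,n)=1$ and $m\geq0$. If $a+si\in Z(v)$ for $0\leq i<m$, then $v,\theta^{-s}(v),\dots,\theta^{-sm}(v)$ are linearly independent over $E$.
\end{lemma}

\begin{proof}
The progression $a,a+s,a+2s,\dots$ meets every class modulo $n$. By Proposition \ref{prop:zeros}(b), there is a least $p\geq0$ with $a+sp\notin Z(v)$, and $p\geq m$ by hypothesis. Let $0\leq i\leq m$. By Proposition \ref{prop:zeros}(a), the integer $a+s(p-i)$ is a zero of $\theta^{-sj}(v)$ for $0\leq j<i$, but not of $\theta^{-si}(v)$. So no vector in the list lies in the span of the preceding ones.
\end{proof}

The next statement comprises the main theorems of \cite[Sections 5 and 6]{ALN}.

\begin{theorem}[Skew Roos bound]\label{thm:roos}
Let $b,s,\delta$ and $k_0<k_1<\dots<k_r$ be integers with $(s,n)=1$ and $k_r-k_0\leq\delta+r-2$. Suppose that
\[
b+si+k_j\in T_\beta(g)\qquad\text{for all } 0\leq i\leq\delta-2,\ 0\leq j\leq r .
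\]
Then $\distance_R(\C)\geq\distance_R(\Chat)\geq\delta+r$ and $\distance_H(\C)\geq\distance_H(\Chat)\geq\delta+r$.
\end{theorem}

\begin{proof}
As $\C\subseteq\Chat$ and the Hamming weight is at least the rank weight, it suffices to show that $\weight_R(c)\geq\delta+r$ for every nonzero $c\in\Chat$. Note that $\delta\geq2$, because $k_r-k_0\geq r$. Let
\[
V=\big\langle c,\ \theta^{-s}(c),\ \dots,\ \theta^{-s(\delta-2)}(c)\big\rangle_E .
\]
By Proposition \ref{prop:zeros}(a) and (c), each $b+k_j$ is a zero of all these generators, and so of every vector of $V$. By Lemma \ref{lem:shift} with $a=b+k_0$ and $m=\delta-2$, we have $\dim_E V=\delta-1$.

Let $I$ be the set of the $\delta+r-1$ consecutive integers starting at $b+k_0$. It contains the $r+1$ integers $b+k_j$ and exactly $\delta-2$ others. Asking for the latter to be zeros imposes $\delta-2$ homogeneous linear equations on $V$. Hence some nonzero $v\in V$ satisfies $I\subseteq Z(v)$.

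By Lemma \ref{lem:shift} with step $1$ and $m=\delta+r-1$, the vector $v$ has $\delta+r$ linearly independent conjugates. They all lie in the space $W$ obtained from \eqref{eq:support}, since $W$ contains $c$ and is closed under taking conjugates. Therefore $\delta+r\leq\dim_EW\leq\weight_R(c)$.
\end{proof}

\begin{example}
Let $n=30$ and $T_\beta(g)\supseteq\{0,2,3,4\}\cup\{7,9,10,11\}$, as for the convolutional code in \cite[Section 5]{ALN}. If $c$ is a nonzero codeword, then $c$ and $\theta^{-7}(c)$ are independent and share the zeros $0,2,3,4$. Some nonzero combination of them has the zero $1$ as well. Having five consecutive zeros, it has six independent conjugates, so $\weight_R(c)\geq6$.
\end{example}

The skew Hartmann--Tzeng bound allows a step which is not coprime to $n$, so it is not a special case of Theorem \ref{thm:roos}; see \cite[Section 2]{Mun}. The proof above gives a statement containing both.

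\begin{proposition}\label{prop:common}
Let $b,s,u,\delta$ and $k_0<\dots<k_r$ be integers with $(u,n)=1$ and $k_r-k_0\leq\delta+r-2$, such that $k_0,\dots,k_r$ meet every residue class modulo $(s,n)$. If $b+si+uk_j\in T_\beta(g)$ for all $0\leq i\leq\delta-2$ and $0\leq j\leq r$, then the conclusions of Theorem \ref{thm:roos} hold.
\end{proposition}

\begin{proof}
In Lemma \ref{lem:shift}, coprimality serves only to find some $p\geq0$ with $a+sp\notin Z(v)$. Given a nonzero $c\in\Chat$, choose $t\notin Z(c)$, and then $j$ such that $a=b+uk_j$ is congruent to $t$ modulo $(s,n)$. Then $a+sp\equiv t\pmod n$ for some $p\geq0$, so the space $V$ in the proof of Theorem \ref{thm:roos} still has dimension $\delta-1$. All its vectors have the zeros $b+uk_0,\dots,b+uk_r$. Solving $\delta-2$ linear equations, we find a nonzero $v\in V$ with $b+uk\in Z(v)$ for $k_0\leq k\leq k_0+\delta+r-2$. Lemma \ref{lem:shift} with step $u$ gives $\delta+r$ independent conjugates of $v$, all lying in $W$.
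\end{proof}

\begin{remark}
Suppose that $\delta'\geq2$, $r'\geq0$, $(t_1,n)=1$, $(t_2,n)<\delta'$, and that $T_\beta(g)$ contains $b+t_1\{0,\dots,\delta'-2\}+t_2\{0,\dots,r'\}$. Proposition \ref{prop:common}, with $u=t_1$, $s=t_2$, $r=\delta'-2$, $k_j=j$ and $\delta=r'+2$, shows that both distances are at least $\delta'+r'$. This is the Hartmann--Tzeng bound of \cite[Theorem 3.3]{GLNN}, together with its rank version \cite{ALNW,Mun}.
\end{remark}

\section{Conclusions}\label{sec:conclusion}

We derived the skew Roos bound from two applications of Lemma \ref{lem:shift} and one homogeneous linear system. Each hypothesis has a single role. The condition $(s,n)=1$ makes the conjugates spanning $V$ independent, and the inequality $k_r-k_0\leq\delta+r-2$ leaves fewer gaps to fill than the dimension of $V$. The normality of $\alpha$ enters only through Proposition \ref{prop:zeros}(b). Some hypothesis of this kind is needed: Micheli and Papikian \cite{MiPa} show that even the rank BCH bound can fail if only the first $\delta-1$ conjugates of $\alpha$ are assumed to be independent.

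\end{document}
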